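\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}[thm]{Main Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[thm]{Example}

\def\zz{\mathbb Z}
\def\rr{\mathbb R}
\def\qq{\mathbb Q}
\def\cT{\mathcal T}
\def\cX{\mathcal X}
\def\cM{\mathcal M}
\def\cA{\mathcal A}
\def\al{\alpha}
\def\be{\beta}
\def\ve{\varepsilon}
\def\Ga{\Gamma}
\def\id{\mathrm{id}}
\def\run{\mathsf{run}}
\def\clean{\mathsf{clean}}

\begin{document}

\title{Tilings with one period}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a finite set of topological discs which tiles the plane with
one period also tiles it with two independent periods. The tilings need not
be edge-to-edge, and two tiles may meet in infinitely many ways. Thus
\emph{weak} and \emph{strong aperiodicity} coincide in the plane. We also
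prove that every tileable strip splits into periodically tileable layers.
For polygons with algebraic vertices, we then show that tileability of a
strip is decidable, while its periodic tileability is not.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\noindent
One of the oldest facts about Wang tiles is that one period is as good as
two (see~\cite{Wang,GS}). A tiling with one period lives on a cylinder, and
the cylinder has finitely many possible cross sections. One of them occurs
twice, and the part between the two occurrences can be repeated. The same
argument gives the following theorem of Gr\"unbaum and Shephard.

\begin{thm}[{\cite[Theorem~3.7.1]{GS}}]\label{t:classical}
If a finite set of polygons admits an edge-to-edge tiling of the plane with
a nonzero period, then it admits a doubly periodic tiling.
\end{thm}

This theorem is the usual reason for having a single notion of aperiodicity
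in the plane, where other spaces require two (see~\cite{Goo,Moz,SMKG}). Its
proof needs tiles which meet in only finitely many ways. This is a strong
condition, which fails even for tilings by unit squares. In this paper we
remove it, and also allow tiles with arbitrary boundary curves.

\smallskip

Here is what can go wrong. Take a rectangle of length~$1$ and height~$2$,
and a rectangle of length~$\sqrt2$ and height~$3$. Give each a small tooth
on the right and a matching notch on the left, so that its translates lock
into horizontal rows. Alternating the two kinds of rows, we obtain a tiling
with period $v=(0,5)$. The two rows drift against each other, and no cross
section ever repeats. In fact, no doubly periodic tiling by translates of
these tiles has $v$ as a period (Example~\ref{ex:two}). To get two periods
we must give up~$v$, for instance by using only the first tile.

Our main result says that two periods can always be found. A \emph{tile}
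is a closed topological disc. Its copies may be taken under translations,
under orientation preserving isometries, or under all isometries.

\begin{mthm}\label{t:main}
If a finite set of tiles admits a tiling of the plane with a nonzero period,
then it admits a doubly periodic tiling.
\end{mthm}

The theorem is false for disconnected tiles (Example~\ref{ex:disc}). Its
proof relies on a companion result for \emph{strips}, that is, for closed
regions between two parallel lines.

\begin{mthm}\label{t:strip}
If a finite set of tiles admits a tiling of a strip, then this strip is a
union of finitely many non-overlapping parallel strips, each of which has a
periodic tiling.
\end{mthm}

The example above shows that several layers may be needed, with
incommensurable periods. This has an algorithmic consequence. For
polyominoes, a strip is tileable if and only if it is periodically tileable,
and a finite automaton decides whether it is. For polygons with irrational
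sides the two questions separate. We prove that the first is still
decidable, and that the second is not (Theorems~\ref{t:dec}
and~\ref{t:undec}).

To prove the main theorems, we replace the pigeonhole principle by
recurrence, which gives a tiling that \emph{almost} repeats. We then compare
this tiling with its near copy. As in Kenyon's work on rigidity~\cite{Ken},
the two can differ only by slips along entire lines and circles. The circles
turn out to be harmless, and the lines allow an induction.

\smallskip

The paper is organized as follows. Section~\ref{s:def} fixes the notation.
In Section~\ref{s:seams} we restate the main theorems in a sharper form,
reduce them to one lemma, and give examples. Applications are stated in
Section~\ref{s:app}. The lemma is proved in Sections~\ref{s:faults}
and~\ref{s:close}, and the applications in Section~\ref{s:proofs}. Earlier
work is discussed in Section~\ref{s:fin}.

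\bigskip

\section{Definitions and notation}\label{s:def}

\subsection{Tilings}
Fix a closed group $\Ga$ of isometries of $\rr^2$ which contains all
translations, and a finite set $T$ of closed topological discs. A
\emph{tiling} of a closed region $R$ is a family of sets $g\tau$, where
$\tau\in T$ and $g\in\Ga$, with disjoint interiors and with union~$R$.
Each tile is the closure of its interior, and this interior is connected.
The tiles have bounded diameter and contain balls of a fixed radius. Hence
a bounded set meets boundedly many of them.

A \emph{period} of a tiling is a vector whose translation preserves it. A
tiling is \emph{periodic} if it has a nonzero period, and \emph{doubly
periodic} if it has two linearly independent periods.

\subsection{Limits}\label{ss:limits}
We treat two settings in parallel:

\smallskip
\begin{itemize}
\item[(P)] $R=\rr^2$, and $\cX$ is the set of tilings with a given
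horizontal period $v\ne 0$;
\item[(S)] $R$ is a vertical strip, and $\cX$ is the set of all tilings
of~$R$.
\end{itemize}
\smallskip

\noindent
We mark each tile by one pair $(\tau,g)$ which produces it. In~(P), the
marks are required to be invariant under~$v$. A tiling is then a uniformly
discrete subset of $T\times\Ga$. With the topology of local convergence of
such subsets, $\cX$ is compact and metrizable. Indeed, a diagonal argument
gives convergent subsequences, and both covering and disjointness of
interiors pass to the limit (cf.~\cite[\S3.8]{GS}).

Suppose that $\cT_n\to\cT$. For every tile $t\in\cT$ and all large~$n$, the
mark of $t$ is close to exactly one mark of~$\cT_n$. This defines motions
$g_{n,t}\in\Ga$ with
$$
g_{n,t}\,t\in\cT_n \qquad\text{and}\qquad g_{n,t}\to\id .
$$
For large $n$, these motions preserve orientation, and two given distinct
tiles of $\cT$ yield distinct tiles of~$\cT_n$. If $K$ is compact and $n$ is
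large, then every tile of $\cT_n$ which meets $K$ equals $g_{n,t}\,t$ for
some $t$ which meets~$K$. In~(P), the motion $g_{n,t+v}$ is the conjugate of
$g_{n,t}$ by the translation~$v$.

Vertical translations act continuously on~$\cX$. Call $\cT\in\cX$
\emph{recurrent} if $\cT-u_n\to\cT$ for some $u_n=(0,y_n)$ with
$y_n\to+\infty$. If $\cX$ is nonempty, then it contains a minimal nonempty
closed invariant set. Every point of such a set is recurrent.

\subsection{Vertices and edges}\label{ss:edges}
In~(S), it is convenient to adjoin the two closed half-planes on either side
of $R$ as extra tiles, with $g_{n,t}=\id$. In both settings the tiles then
cover the plane.

A \emph{vertex} is a point which lies in at least three tiles. A point
common to two tiles is on the boundary of both. Three tiles have at most two
common points, since otherwise we could draw $K_{3,3}$ in the plane.
Therefore, every bounded set contains finitely many vertices.

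Every point of $\partial t$ other than a vertex lies in exactly one more
tile, and this tile is locally constant along~$\partial t$. The boundary of
a disc $t$ has at least two vertices, since otherwise it would be contained
in the boundary of another tile. So the vertices cut the boundaries into
open arcs, which we call \emph{edges}. Each edge belongs to exactly two
tiles, and every bounded set meets finitely many edges.

\bigskip

\section{Seams and layers}\label{s:seams}

\subsection{Main theorems restated}
A \emph{seam} of a tiling of $R$ is a straight line which lies in the
interior of $R$ and meets the interior of no tile. Every tile lies on one
side of a seam, so two parallel seams bound a tiled strip.

A tiling of a strip is \emph{layered} if finitely many seams, possibly none,
divide it into periodic tilings of strips. A tiling of the plane with
period~$v$ is \emph{layered} if it consists of the $\zz v$-translates of a
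layered tiling of the strip between $L$ and $L+v$, for some line $L$ not
parallel to~$v$.

\begin{mthm}\label{t:restated}
\ {\rm (1)} If a strip has a tiling, then it has a layered tiling.

\noindent
{\rm (2)} If the plane has a tiling with period $v\neq0$, then it has a
tiling with period~$v$ which is doubly periodic or layered.
\end{mthm}

Part~(1) is Main Theorem~\ref{t:strip}. Part~(2) implies Main
Theorem~\ref{t:main}, because translates of one periodic layer form a doubly
periodic tiling. Both parts follow from the next lemma, which is proved in
Section~\ref{s:close}.

\begin{lemma}\label{l:close}
In either of the settings {\rm (P)} and {\rm (S)}, suppose that $\cX$
contains a recurrent tiling without seams. Then $\cX$ contains a tiling with
a non-horizontal period.
\end{lemma}

\begin{proof}[Proof of Main Theorem~\ref{t:restated}]
(1) Choose coordinates in which the strip is vertical. Let $\delta>0$ be
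such that every tile contains a ball of diameter~$\delta$. We use induction
on $\lfloor b/\delta\rfloor$, where $b$ is the width of the strip. If some
tiling has a seam, then the seam cuts the strip into two tiled strips. Each
has width at least~$\delta$, and so at most $b-\delta$, and the inductive
hypothesis applies. If no tiling has a seam, apply Lemma~\ref{l:close} to a
recurrent tiling.

(2) Choose coordinates in which $v$ is horizontal. Suppose that some tiling
in $\cX$ has a non-horizontal seam~$L$. Then $L+v$ is also a seam, and
part~(1) gives a layered tiling. Suppose next that some tiling in $\cX$ has
two horizontal seams. Repeating the strip between them gives a doubly
periodic tiling with period~$v$.

We may now assume that every tiling in $\cX$ has at most one seam, and that
this seam is horizontal. Let $\cM\subseteq\cX$ be a minimal set, and let
$\cM_k$ be the closed set of tilings in $\cM$ with a seam at a height
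in~$[-k,k]$. Suppose the sets $\cM_k$ cover~$\cM$. By the Baire category
theorem, some $\cM_k$ has an interior point~$\cT$ relative to~$\cM$. By
recurrence, $\cT-(0,y)\in\cM_k$ for some $y>2k$. Then $\cT$ has two seams,
a contradiction. Thus $\cM$ contains a tiling without seams, and
Lemma~\ref{l:close} applies.
\end{proof}

\subsection{Bars}\label{ss:bars}
In all our constructions, $\Ga$ is the group of translations. Fix a finite
set of isosceles triangles, called \emph{keys}. They have diameter less
than $1/100$, and pairwise distinct apex angles strictly between $40^\circ$
and~$60^\circ$.

A \emph{bar} is made from an axis-parallel rectangle of length more
than~$1/2$ and height at least~$1$. We attach one key at the middle of the
right side (the \emph{tooth}), and cut out one key at the middle of the left
side (the \emph{notch}). Bars which have a key in common will always have
the same height. A \emph{row} is a bi-infinite sequence of bars in which
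each tooth fills the next notch.

\begin{lemma}\label{l:rows}
A periodic tiling of a horizontal strip by bars, or a doubly periodic tiling
of the plane by bars, is a union of rows and has a nonzero horizontal period.
\end{lemma}

\begin{proof}
The angle left open at the apex of a notch is less than~$60^\circ$. Every
angle of a bar exceeds~$40^\circ$, and only the apex of a tooth has angle
less than~$90^\circ$. So the notch is filled by a single tooth with the same
key. This gives every bar a left neighbor. The resulting map is injective
and commutes with the periods. There are finitely many bars modulo the
periods, so the map is bijective, and its orbits are rows.

In the plane, the periods permute the rows, so their vertical components
form a discrete subgroup of~$\rr$. Hence some nonzero period is horizontal.
\end{proof}

\subsection{Two examples}

\begin{Example}\label{ex:two}
Take a bar of length $1$ and height~$2$, and a bar of length $\sqrt2$ and
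height~$3$. Each uses its own key at both ends. Consider a periodic tiling
of $\rr\times[0,5]$, or a doubly periodic tiling with period~$(0,5)$. The
equation $2a+3b=5$ has only the solution $a=b=1$ in nonnegative integers,
so both kinds of rows occur. The horizontal period is then an integer
multiple of both $1$ and~$\sqrt2$, which is impossible. Thus layered tilings
cannot be omitted from either part of Main Theorem~\ref{t:restated}.
\end{Example}

\begin{Example}\label{ex:disc}
Let $A$ be the union of two $1\times1$ bars, one above the other at
distance~$\sqrt2$. Let $B$ be the union of two $\sqrt2\times\sqrt2$ bars,
one above the other at distance~$1$. Use one key for $A$ and another
for~$B$. Alternating rows give a tiling of the plane by translates of $A$
and~$B$, with period $(0,2+2\sqrt2)$.

In a doubly periodic tiling, the gap in $A$ would have to be filled by a row
of large bars, and the gap in $B$ by a row of small bars. Both kinds of rows
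would occur, which is impossible as before. So Main Theorem~\ref{t:main}
fails when a tile may consist of two discs.
\end{Example}

\bigskip

\section{Applications}\label{s:app}

\subsection{Aperiodicity}
Suppose that $T$ tiles the plane. It is called \emph{weakly aperiodic} if it
admits no doubly periodic tiling. It is called \emph{strongly aperiodic} if
none of its tilings has a symmetry of infinite order.

\begin{cor}\label{c:aper}
Every tiling by a weakly aperiodic finite set of topological discs has a
finite symmetry group. In particular, such a set is strongly aperiodic.
\end{cor}

\begin{proof}
The symmetry group preserves the set of vertices, which is locally finite
and relatively dense. So the group is discrete. An infinite discrete group
of plane isometries contains a nontrivial translation, and Main
Theorem~\ref{t:main} applies.
\end{proof}

\subsection{Decision problems}
In the next theorem, $\Ga$ is the group of translations, of orientation
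preserving isometries, or of all isometries.

\begin{thm}\label{t:dec}
Given a finite set $T$ of simple polygons and a strip, all with real
algebraic coordinates, it is decidable whether $T$ tiles the strip. Given
$T$ and a nonzero real algebraic vector~$v$, it is decidable whether $T$
admits a tiling of the plane with period~$v$.
\end{thm}

If we ask for one more period, both problems become undecidable.

\begin{thm}\label{t:undec}
Let $\Ga$ be the group of translations. For finite sets $T$ of simple
polygons with coordinates in $\qq(\sqrt[3]{2})$, the following questions are
undecidable:

\smallskip
{\rm (1)} Does the strip $\rr\times[0,19]$ have a periodic tiling?

{\rm (2)} Does the plane have a doubly periodic tiling with $(0,19)$ as a
period?

\smallskip
\noindent
This remains true for sets $T$ which are known to tile the strip.
\end{thm}

Thus a tiling with period $v$ guarantees a doubly periodic tiling, but no
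algorithm can tell whether $v$ can be kept. Both theorems are proved in
Section~\ref{s:proofs}.

\bigskip

\section{Faults are lines and circles}\label{s:faults}

\noindent
In this section $\cT_n\to\cT$ is a convergent sequence in~$\cX$. In~(S), the
two half-planes count as tiles. Pass to a subsequence so that for every two
tiles $t,t'\in\cT$, either $g_{n,t}=g_{n,t'}$ for all large~$n$, or
$g_{n,t}\ne g_{n,t'}$ for all large~$n$. In the first case we say that $t$
and $t'$ are \emph{equivalent}.

An edge is a \emph{fault} if its two tiles are not equivalent. Let $\Phi$ be
the union of the closures of all faults. The equivalence class of the tile
containing a point is well defined and locally constant away from $\Phi$ and
the vertices. A connected open set stays connected when a locally finite set
of points is removed. Therefore:
\begin{equation}\label{eq:plate}
\text{all tiles meeting a given component of $\rr^2\smallsetminus\Phi$
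are equivalent.}\tag{$\ast$}
\end{equation}
Our goal is the following description of~$\Phi$.

\begin{lemma}\label{l:faults}
The set $\Phi$ is a locally finite union of lines and circles. Any two of
them are disjoint or tangent.
\end{lemma}

\subsection{Along an edge}

\begin{lemma}\label{l:round}
Let $e$ be a fault between tiles $t$ and~$t'$. Then $e$ is contained in a
line or a circle~$C$. For all large~$n$, the motion
$h_n=g_{n,t}^{-1}\,g_{n,t'}$ is a nontrivial translation along~$C$, or a
nontrivial rotation about the center of~$C$, respectively.
\end{lemma}

\begin{proof}
We have $h_n\to\id$ and $h_n\ne\id$. Write $h_n=\exp(\ve_nX_n)$, where
$\ve_n>0$ tends to zero and $X_n$ is an infinitesimal isometry of norm one.
Let $X\neq0$ be a limit point of the sequence~$X_n$.

Let $z\in e$. Choose a closed ball centered at $z$ which meets only $t$
and~$t'$, and let $B$ be the concentric open ball of half the radius. By
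\S\ref{ss:limits}, for large $n$ the ball $B$ is covered by $t$ and $h_nt'$,
and these two sets have disjoint interiors. So both $t'\cap B$ and
$h_nt'\cap B$ are equal to the complement in $B$ of the interior of~$t$.
Taking boundaries gives
\begin{equation}\label{eq:slide}
(h_n\,\partial t')\cap B\,=\,\partial t'\cap B. \tag{$\diamond$}
\end{equation}
It follows that the forward and backward iterates of $z$ under $h_n$ stay on
$\partial t'$ as long as they stay in~$B$. Take $\lfloor s/\ve_n\rfloor$
iterates and pass to the limit. We get $\exp(sX)z\in e$ for all small~$|s|$.

If $X$ does not vanish at~$z$, these points form a neighborhood of $z$
in the arc~$e$. The orbits of $X$ are either parallel lines, or concentric
circles together with their center. Since $e$ is connected, and a circle
does not accumulate at its center, $e$ lies in a single line or circle~$C$.

By~\eqref{eq:slide}, for large $n$ the motion $h_n$ maps a subarc of $e$
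into~$e$. Hence $h_nC=C$. As $h_n$ is close to the identity, it has the
stated form.
\end{proof}

We call $C$ the \emph{carrier} of the fault~$e$.

\subsection{Around a vertex}
Let $p$ be an endpoint of a fault. Choose a small closed ball $B$ centered
at $p$ which contains no other vertex. By Lemma~\ref{l:round}, we may assume
that $\Phi\cap B$ consists of finitely many segments and circular arcs from
$p$ to~$\partial B$, disjoint except at~$p$. Call them \emph{rays}. They cut
$B$ into closed \emph{sectors}.

By~\eqref{eq:plate}, for large $n$ all tiles $t$ which meet the interior of
a sector $S$ have the same motion~$g_{n,t}$. Denote it by~$g_S$, omitting
$n$ from the notation. The two sides of a ray have different motions, so
they belong to different sectors. Let $B'$ be the ball concentric with $B$
of half the radius.

\begin{lemma}\label{l:sectors}
For large $n$, the moved sectors $g_SS$ cover $B'$ and have disjoint
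interiors.
\end{lemma}

\begin{proof}
A point of $B'$ has the form $g_{n,t}\,y$, where $y\in t$ lies in the
interior of~$B$. Since $y$ is a limit of interior points of~$t$, it lies in
a sector $S$ whose interior meets~$t$. Then $g_{n,t}\,y\in g_SS$.

Suppose that $g_SS$ and $g_{S'}S'$ contain a common nonempty open set~$U$.
After shrinking $U$, we may assume that $g_S^{-1}U$ lies inside a tile~$t$,
and $g_{S'}^{-1}U$ inside a tile~$t'$. Then $g_{n,t}\,t$ and $g_{n,t'}\,t'$
overlap, so $t=t'$. Hence $g_S=g_{S'}$, and therefore $S=S'$.
\end{proof}

\begin{lemma}\label{l:vertex}
Let $r$ be a ray at $p$, with carrier~$C$. Then:

\smallskip
{\rm (1)} there is a ray $r'$ which continues $r$ along $C$ beyond~$p$;

{\rm (2)} for large $n$, the curve $g_SC$ is the same for all sectors $S$
adjacent to $r$ or~$r'$;

{\rm (3)} the carrier of every ray at $p$ is equal or tangent to~$C$.
\end{lemma}

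\begin{proof}
Let $S_+$ and $S_-$ be the sectors on the two sides of~$r$. By
Lemma~\ref{l:round}, their motions take $C$ to the same curve~$C_n$, and
take $p$ to two different points
$$
a=g_{S_+}p \qquad\text{and}\qquad b=g_{S_-}p .
$$
Order the points of $C_n$ near $p$ so that the two moved copies of $r$ point
forward. For a given large~$n$, we may assume by symmetry that $a<b$. Call
the side of $C_n$ on which $g_{S_+}S_+$ lies \emph{positive}, and the other
side \emph{negative}. Take $n$ so large that a moved ray can lie on $C_n$
only if the ray itself lies on~$C$.

Consider a point $z$ of the short open arc $(a,b)$. Near $z$, the positive
side is occupied by $g_{S_+}S_+$. By Lemma~\ref{l:sectors}, the negative side
is covered by other moved sectors, so $z$ lies on a moved ray of one of
them. The moved rays which are not contained in $C_n$ meet it in finitely
many points. Hence all but finitely many $z\in(a,b)$ lie on a moved ray
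which is contained in $C_n$, and whose sector is on the negative side. This
ray is not $g_{S_-}r$, which starts at~$b$. So there is a second ray $r'$
on~$C$, which proves~(1).

Let $S'_-$ be the sector on the negative side of~$r'$. We have just seen
that $g_{S'_-}r'$ contains $(a,b)$. In particular, $g_{S'_-}C=C_n$.
Lemma~\ref{l:round} gives the same for the other sector adjacent to~$r'$,
which proves~(2).

We now know that $C_n\cap B'$ is bordered by $g_{S'_-}S'_-$ at all points
before~$b$, by $g_{S_-}S_-$ at all points after~$b$, and by $g_{S_+}S_+$
at~$b$ itself. Thus:

\smallskip
(i) $C_n\cap B'$ meets the interior of no moved sector;

(ii) near each point of $C_n\cap B'$, one side of $C_n$ lies in a single
moved sector.

\smallskip
\noindent
Suppose that the carrier $D$ of another ray crosses $C$ transversally
at~$p$. For large~$n$, the corresponding curve $D_n$ crosses $C_n$ inside
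$B'$. By~(ii), it enters the interior of a moved sector. This
contradicts~(i) for~$D_n$, and proves~(3).
\end{proof}

\subsection{Proof of Lemma~\ref{l:faults}}
Let $C$ be the carrier of a fault. The closures of the faults contained in
$C$ form a locally finite family, so their union is closed in~$C$. By
Lemma~\ref{l:vertex}(1), it is also open in~$C$. Thus $\Phi$ is the union of
the carriers, and this union is locally finite. Two distinct carriers can
meet only at a vertex, where they are tangent by Lemma~\ref{l:vertex}(3).
\qed

\bigskip

\section{Tilings without seams can be closed up}\label{s:close}

\noindent
In this section we prove Lemma~\ref{l:close}. Let $\cT\in\cX$ be a recurrent
tiling without seams. Apply the previous section to a sequence
$\cT_n=\cT-u_n\to\cT$, where $u_n=(0,y_n)$ and $y_n\to+\infty$.

\subsection{Removing the circles}
In~(P), the set $\Phi$ contains no lines. In~(S), it lies in~$R$, and the
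only lines it may contain are the two boundary lines of~$R$.

A \emph{wheel} is a closed round disc whose boundary is one of the circles
in~$\Phi$. By Lemma~\ref{l:faults}, two wheels are nested or have disjoint
interiors. The wheels have bounded diameter. In~(S), this is because they
lie in~$R$. In~(P), the set $\Phi$ is invariant under~$v$, so a wheel does
not overlap its translate by~$v$. By local finiteness, every wheel lies in a
maximal one.

A tile contained in $R$ is called \emph{outer} if it lies in no wheel. The
interior of a tile is connected and misses~$\Phi$, so the interior of an
outer tile misses all wheels. Let $\Omega$ be the set obtained from $R$ by
removing the interiors of the maximal wheels. The points of $\Omega$ which
lie in no wheel are dense in~$\Omega$. Hence $\Omega$ is the union of the
outer tiles.

\begin{lemma}\label{l:outer}
All outer tiles are equivalent.
\end{lemma}

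\begin{proof}
The set $\Omega$ is connected: join two of its points by a segment, and
replace each chord of a maximal wheel by a boundary arc. By local
finiteness, it suffices to show that two outer tiles with a common point $p$
are equivalent.

Remove all wheels from the interior of~$R$. The remaining set misses~$\Phi$
and contains the interiors of all outer tiles. Near $p$, it has one or two
components. If it has one, we are done by~\eqref{eq:plate}.

If it has two, then they are the two cusps between the boundary $C$ of a
maximal wheel and a curve $D$ tangent to $C$ at~$p$. Here $D$ is the
boundary of another maximal wheel, or a boundary line of~$R$. If $D$ is a
line not contained in~$\Phi$, then both cusps lie in the same sector at~$p$,
and we are again done by~\eqref{eq:plate}.

Otherwise the cusps are two sectors $S$ and~$S'$, each bounded by a ray
of~$C$ and a ray of~$D$. By Lemma~\ref{l:vertex}(2), the motion
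$g_S^{-1}g_{S'}$ preserves both $C$ and~$D$. It is therefore a small rotation
about the center of $C$ which preserves a line, or a circle with a different
center. So it is the identity.
\end{proof}

\begin{lemma}\label{l:transl}
Let $t$ be an outer tile. For large $n$, the motion $g_{n,t}$ is a
translation. In~{\rm (S)}, this translation is vertical.
\end{lemma}

\begin{proof}
In~(P), the tile $t+v$ is also outer. By Lemma~\ref{l:outer}, we have
$g_{n,t}=g_{n,t+v}$, so $g_{n,t}$ commutes with the translation by~$v$.
Since it preserves orientation, it is a translation.

In~(S), the wheels touch a boundary line $L$ of $R$ in a locally finite set.
So some outer tile has an edge on~$L$, and by Lemma~\ref{l:outer} we may
assume that this tile is~$t$. If this edge is not a fault, then
$g_{n,t}=\id$. If it is a fault, then $g_{n,t}$ is a translation along $L$ by
Lemma~\ref{l:round}.
\end{proof}

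\subsection{Proof of Lemma~\ref{l:close}}
The outer tiles and the maximal wheels cover $R$ and have disjoint
interiors. Call them \emph{pieces}, and let $d$ be an upper bound on their
diameters. Let $H$ be the union of the pieces which meet $\{y\le0\}$. Then
$H$ is a union of tiles of~$\cT$, and
$$
R\cap\{y\le 0\}\ \subseteq\ H\ \subseteq\ R\cap\{y\le d\}.
$$
In~(P), we also have $H+v=H$.

Let $\partial H$ be the boundary of $H$ relative to~$R$. It lies in the band
$0\le y\le d$ and meets the interior of no piece. So it is covered by the
boundaries of finitely many outer tiles, together with their
$\zz v$-translates in~(P). By Lemmas~\ref{l:outer} and~\ref{l:transl}, for
large $n$ the motions $g_{n,t}$ of all these tiles are one translation, by a
vector $z_n\to0$. Put $w=u_n+z_n$. Then $t+w\in\cT$ for each of these tiles,
and $R+w=R$. Fix $n$ so large that the vertical component of $w$
exceeds~$d$. Then $H\subseteq H+w$.

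The set $\partial H+w$ lies on boundaries of tiles of~$\cT$. Hence the
interior of every tile of $\cT$ is either contained in $H+w$ or disjoint
from it. Since $H+w$ is the closure of its interior, it is a union of tiles
of~$\cT$.

Let $\cA$ be the family of tiles of $\cT$ which are contained in $H+w$ but
not in~$H$. These tiles cover $(H+w)\smallsetminus H$, and their interiors
lie in this set. The sets $H+kw$, where $k\in\zz$, form an increasing chain
with union $R$ and empty intersection. Therefore
$$
\bigcup_{k\in\zz}\,(\cA+kw)
$$
is a tiling of $R$ with period~$w$. In~(P), we have $\cA+v=\cA$, so $v$ is a
period as well. \qed

\bigskip

\section{Proofs of applications}\label{s:proofs}

\subsection{Proof of Theorem~\ref{t:dec}}
A copy of a polygon in $T$ is given by finitely many real parameters. For a
fixed number of copies, disjointness of interiors and covering of a given
polygon are first order conditions on these parameters. By Tarski's
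theorem~\cite{Tar}, first order sentences over $\rr$ with algebraic
coefficients are decidable. We run two searches in parallel.

The first search looks for an obstruction. In the setting~(P), for
$N=1,2,\ldots$ we ask whether there is a $v$-invariant family of
non-overlapping tiles which covers the band $|y|\le N$. In~(S), we ask
whether non-overlapping tiles contained in $R$ can cover
$R\cap\{|y|\le N\}$. Comparing areas gives a computable bound on the number
of tiles needed, counted modulo $v$ in~(P). Only a computable number of
their $\zz v$-translates is relevant. So each question is decidable. By the
compactness argument in \S\ref{ss:limits}, some answer is negative if and
only if $\cX$ is empty.

The second search looks for a tiling as in Main Theorem~\ref{t:restated}.
Such a tiling is specified by finitely many tiles, lines and period vectors.
For $K=1,2,\ldots$ we ask for a specification with at most $K$ such objects,
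where the tiles and the vectors lie in the ball of radius~$K$ about the
origin, and the lines meet this ball. We also require that all the periods
have length at least~$1/K$. In the doubly periodic case, we require that the
two periods span area at least~$1/K$. Under these bounds, validity can be
checked on fundamental domains, using a computable number of translates. So
each question is again decidable. By Main Theorem~\ref{t:restated}, some
answer is positive if and only if $\cX$ is nonempty.

Thus exactly one of the two searches halts. \qed

\subsection{An iteration problem}
We reduce from the following result of Conway.

\begin{thm}[\cite{Con}]\label{t:conway}
Let $a_1,\ldots,a_m$ be positive rational numbers, and let $f(n)=a_i\,n$ for
$n\equiv i \pmod m$. Assume that $f$ maps positive integers to positive
integers. Given such an $f$ and a positive integer~$n_0$, it is undecidable
whether $f^k(n_0)=1$ for some $k\ge0$.
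\end{thm}

Given $f$ and $n_0$, choose a prime $q\equiv1\pmod m$ which divides neither
$n_0$ nor the numerator of any~$a_i$, and such that $qa_i>1$ for all~$i$. A
\emph{state} is a pair $(\mu,n)$, where $\mu\in\{\run,\clean\}$ and $n\ge1$.
Consider the following $m+3$ \emph{rules}, in which $j\ge0$ is an arbitrary
integer:
$$
\begin{aligned}
(\run,\ i+mj)\ &\to\ \bigl(\run,\ qa_i(i+mj)\bigr) \qquad (1\le i\le m),\\
(\run,\ 1+j)\ &\to\ (\clean,\ 1+j),\\
(\clean,\ q+qj)\ &\to\ (\clean,\ 1+j),\\
(\clean,\ 1)\ &\to\ (\run,\ n_0).
\end{aligned}
$$
Each rule has the form $(\mu,\,r+sj)\to(\mu',\,r'+s'j)$ with integers
$r,r'\ge1$. In the last rule $s=s'=0$. In all other rules, $s$ and $s'$ are
positive integers.

\begin{lemma}\label{l:cycle}
The rules admit a cycle of states if and only if $f^k(n_0)=1$ for
some~$k\ge0$.
\end{lemma}

\begin{proof}
Steps from $\run$ to $\run$ increase~$n$, and steps from $\clean$ to
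$\clean$ decrease it. So every cycle uses the last rule. Since
$q\equiv1\pmod m$, after $k$ steps of the first kind from $(\run,n_0)$ we
reach $\bigl(\run,\,q^kf^k(n_0)\bigr)$. The cycle can be completed from here
by the remaining rules if and only if this number is a power of~$q$. As $q$
does not divide $f^k(n_0)$, this means that $f^k(n_0)=1$.
\end{proof}

\subsection{The tiles}
Let $\al=\sqrt[3]{2}-1$ and $\be=\al^2$. Then $0<\be<\al<1/2$, and the
numbers $1,\al,\be$ are linearly independent over~$\qq$. As
in~\cite[\S6]{GP}, this independence converts an equality of lengths into
equalities of counts. Let $M$ be the largest of the numbers $r,s,r',s'$ in
all the rules, and let $N=M+1$.

We use bars of heights $4$, $6$ and~$9$. Some of them also carry a
\emph{pin} attached to a horizontal side, or a \emph{dent} cut out of a
horizontal side. Pins and dents use two additional keys, one pointing up and
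one pointing down. The proof of Lemma~\ref{l:rows} still applies, since the
apex of a pin does not have the angle of any notch. All keys are chosen with
rational vertices.

The \emph{middle bars} have height~$6$. For each rule
$\rho:(\mu,r+sj)\to(\mu',r'+s'j)$, we take three bars of sign~$+$:
$$
\begin{array}{l|c|c|c}
 & \text{length} & \text{key of the notch} & \text{key of the tooth}\\ \hline
\text{head} & N+r'\al-r\be & (\mu,+) & (\rho,+)\\
\text{loop} & N+s'\al-s\be & (\rho,+) & (\rho,+)\\
\text{tail} & N & (\rho,+) & (\mu',-)
\end{array}
$$
The head has a pin on its upper side, centered at distance $1/2$ from its
left end. We also take three bars of sign~$-$. They are obtained by
exchanging $\al$ with~$\be$, exchanging $+$ with~$-$, and moving the pin to
the lower side. For the last rule, both loops are omitted.

The \emph{top bars} have height~$4$, and all use one new key at both ends.
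There are three plain top bars, of lengths $1$, $1+\be$ and~$1-\be$. A
fourth has length~$1$ and a dent at the middle of its lower side.

The \emph{bottom bars} have height~$9$ and use another new key. They are
defined in the same way, with $\al$ in place of~$\be$, and with the dent on
the upper side.

Let $T$ be the set of all these bars. It tiles $\rr\times[0,19]$: take a row
of plain bottom bars, a row of copies of one loop, and a row of plain top
bars.

\subsection{Proof of Theorem~\ref{t:undec}}
A \emph{block} consists of a head, then $j\ge0$ loops, and then a tail, all
with the same rule and sign. It represents a step
$(\mu,n)\to(\mu',n')$, where $n=r+sj$ and $n'=r'+s'j$. Modulo~$\zz$, its
length is
$$
n'\al-n\be \quad\text{for sign $+$}, \qquad\qquad
n'\be-n\al \quad\text{for sign $-$}.
$$
Suppose a block of sign $+$ for a step $n\to n'$ is followed by a block of
sign $-$ for a step $\ell\to\ell'$. If they have $K$ bars in all, then their
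total length is
\begin{equation}\label{eq:length}
KN+(n'-\ell)\,\al+(\ell'-n)\,\be. \tag{$\circ$}
\end{equation}
For the opposite signs, exchange $\al$ and~$\be$. We show that each of the
two questions in the theorem has a positive answer if and only if the rules
admit a cycle. By Lemma~\ref{l:cycle} and Theorem~\ref{t:conway}, this
completes the proof.

\smallskip

Suppose there is a cycle. Traversing it twice if necessary, we may assume
that its length is even. Lay out the corresponding blocks periodically, with
alternating signs. By~\eqref{eq:length}, the distance between two
consecutive upper pins is $KN+c\be$, for an integer $c$ with
$|c|\le KM\le KN-1$. Cover each upper pin by a dented top bar. Fill the space
up to the next dented bar with $|c|$ top bars of length $1\pm\be$, according
to the sign of~$c$, and $KN-|c|-1$ plain top bars of length~$1$. Treat the
lower pins in the same way. We get a periodic tiling of the strip. Its
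translates by multiples of $(0,19)$ form a doubly periodic tiling of the
plane.

\smallskip

Conversely, take a tiling as in~(1) or~(2). By Lemma~\ref{l:rows}, it is a
union of rows and has a horizontal period $P>0$. Two adjacent rows have a
common boundary curve. Pins and dents occupy less than a tenth of the length
of each row, so the flat parts of the two rows lie at the same height. Hence
pins match dents, and the heights of the rows in the strip, or in one
vertical period, add up to~$19$. The only solution of $4a+6b+9c=19$ in
nonnegative integers is $a=b=c=1$. So there is one row of each kind, and the
top row gives $P\in\zz+\zz\be$.

Suppose the middle row has no head. Then it has no tail either, so it
consists of copies of one loop. The length of a loop has a nonzero
coefficient of~$\al$, and $P$ is an integer multiple of this length. This is
a contradiction.

Therefore the middle row is a periodic sequence of blocks. The keys force
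the signs to alternate, and force each block to start in the mode $\mu'$ in
which the previous one ends. Since there are pins on both sides, the middle
row lies directly below a top row and directly above a bottom row. So the
distance between consecutive upper pins lies in $\zz+\zz\be$, and
\eqref{eq:length} gives $n'=\ell$. The distance between consecutive lower
pins lies in $\zz+\zz\al$, which gives the same conclusion for the opposite
signs. Thus every block starts in the state in which the previous one ends,
and one period of the middle row is a cycle. \qed

\bigskip

\section{Final Remarks}\label{s:fin}

\subsection{}
The distinction between weak and strong aperiodicity is due to
Mozes~\cite{Moz}; see~\cite{Goo} for a survey. The agreement of the two
notions in the plane is usually justified by a reference to
Theorem~\ref{t:classical}. We know of no earlier proof which does not assume
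that the tiles meet in finitely many ways. Note that the classical argument
always keeps the given period. By Example~\ref{ex:two}, no argument with
this feature can prove Main Theorem~\ref{t:main}.

\subsection{}
The closest earlier work is Kenyon's paper~\cite{Ken}. He showed that small
perturbations of planar tilings come from \emph{earthquakes}, and applied
this to tilings by translates of one topological disc. The idea behind
Section~\ref{s:faults} is his, and Lemma~\ref{l:faults} should be regarded
as a version of his rigidity theorem. We gave a full proof because we need
arbitrary discs and rotations, as well as parts (2) and~(3) of
Lemma~\ref{l:vertex}. See also~\cite{FR} for the relation between fault
lines and infinite local complexity.

Compactness and category arguments were used by Dolbilin~\cite{Dol} to
obtain periodicity from a different hypothesis, namely that there are only
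countably many tilings. Kaplan~\cite{Kap} constructs periodic bands from
aperiodic tile sets. Those bands are not bounded by straight lines. Indeed,
by Main Theorem~\ref{t:strip}, an aperiodic set of discs tiles no strip.

\subsection{}
For polyominoes, tilings of a strip of fixed width are described by finite
automata~\cite{BL,MSV}. The classical undecidability results therefore need
two unbounded directions. This applies to tilings of the plane~\cite{Ber},
to doubly periodic tilings~\cite{GK}, and to tilings of
rectangles~\cite{Yang}. In Theorem~\ref{t:undec} three rows suffice, because
the offsets between the rows store unbounded integers.

Garrabrant and Pak~\cite{GP} used rationally independent lengths to impose
counting constraints on a single row of tiles. We impose such constraints on
two interlaced families of intervals. The overlaps pass a number from one
block to the next.

\subsection{}
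The algorithm in Theorem~\ref{t:dec} comes with no explicit bound on its
running time, since both searches terminate by compactness. It would be
interesting to determine the complexity of this problem, even for
translations of axis-parallel polygons. We also do not know whether the
cubic field in Theorem~\ref{t:undec} can be replaced by a quadratic field.

\vskip1cm

\end{document}
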